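\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{observation}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cU}{\mathcal U}
\newcommand{\E}{\mathrm E}
\newcommand{\age}{\operatorname{age}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\leaf}{\operatorname{leaf}}

\title{Testing Hereditary Properties of\\ Partially Ordered Graphs and Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alon, Ben-Eliezer and Fischer proved that every hereditary property of edge-colored graphs on a totally ordered vertex set can be tested with one-sided error and a constant number of queries. We extend this theorem to partial orders, which the tester knows and which may not be edited. The extension holds in every uniformity, for arbitrary known vertex weights, and over every structure described by a labeled ordered tree of bounded depth. Uniform sampling no longer works in this generality.

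For series-parallel orders we determine the exact range of the theorem. It holds over a hereditary class of such orders if and only if the class includes none of three explicit classes: the forests, their duals, and the laminar interval orders. Over each of these three, a property defined by six-vertex patterns needs an unbounded number of queries, even with adaptivity and two-sided error. In particular, the theorem holds over every proper hereditary class of forests and fails over the class of all forests.

The proof combines a regularity scheme for weighted trees, based on Higman's lemma, with resampling from a limit object.
\end{abstract}

\section{Introduction}

A property tester reads a few entries of a large input, and has to tell inputs that have a property from inputs that need many changes to acquire it \cite{GGR}. Our inputs are edge-colored graphs and hypergraphs whose vertices carry an order. The tester sees the order for free, and the order stays fixed when distances are measured.

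Fix $k\ge2$ and a finite set $\Sigma$. A \emph{colored poset} is a finite poset $P$ with a coloring $\chi:\binom Pk\to\Sigma$. When $k=2$ and $P$ is a chain, this is an edge-colored ordered graph. A \emph{property} is a family of colored posets closed under isomorphism. A property, or a class of posets, is \emph{hereditary} if it is closed under deleting vertices. The coloring $\chi$ is \emph{$\epsilon$-far} from a property $\cP$ if every coloring of $P$ that satisfies $\cP$ differs from $\chi$ on at least an $\epsilon$-fraction of the $k$-sets. If there is no such coloring, this holds vacuously.

A \emph{tester over a class $\cK$} receives $\epsilon$, a poset $P\in\cK$, and query access to $\chi$. With probability at least $2/3$ it must accept if $\chi$ satisfies $\cP$, and reject if $\chi$ is $\epsilon$-far from $\cP$. We call $\cP$ \emph{strongly testable over $\cK$} if some tester never rejects a member of $\cP$ and has a query bound independent of $P$. Only queries are counted.

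\subsection{Previous results}

For antichains, that is, with no order at all, hereditary properties are strongly testable. This is due to Alon and Shapira \cite{AS} for graphs and to R\"odl and Schacht \cite{RS} for hypergraphs; see also Austin and Tao \cite{AT}. The starting point of this paper is the case of chains.

\begin{thm}[Alon, Ben-Eliezer and Fischer \cite{ABF}]\label{thm:abf}
For $k=2$, every hereditary property is strongly testable over the class of chains. Hereditary properties of matrices with ordered rows and columns, over a finite alphabet, are strongly testable as well.
\end{thm}

Ben-Eliezer, Fischer, Levi and Yoshida \cite{BFLY} developed the corresponding limit theory, and Towsner \cite{Tow} proved a removal lemma for totally ordered hypergraphs. The removal lemma of Coregliano and Razborov \cite{CR} covers much more general structures, but it modifies the order along with the colors. Recent work shows that the bounds in the totally ordered case need not be polynomial, even for binary matrices \cite{OAI,Wang}.

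Testing over a known and fixed poset belongs to the massively parametrized model \cite{New}. It has been studied for vertex colorings, for example in connection with monotonicity \cite{FLNRRS}, poset patterns in grids \cite{FN} and convexity in trees \cite{FY}. We know of no earlier theorem covering all hereditary properties of edge colorings over posets other than chains and antichains.

One reason may be that the removal lemma, which underlies Theorem~\ref{thm:abf}, is false for almost the simplest partial order. Take a long chain and one isolated point, and consider the hereditary property ``if some two vertices are incomparable, then all edges are red''. The all-blue coloring is far from it, yet every violation uses the isolated point. A tester must therefore look at parts of the order that a uniform sample misses.

\subsection{Our contributions}

Let $L$ be a finite set. A \emph{frame of depth $d$} is a rooted tree in which all leaves have depth $d$, the children of each node are ordered from left to right, and each leaf has a label from $L$. A set of leaves induces a \emph{subframe}, obtained by keeping their ancestors. A \emph{colored frame} also has a $\Sigma$-coloring of the $k$-sets of its leaves. Hereditary properties of colored frames are defined as above, and the empty set of leaves is regarded as satisfying every property.

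Given a probability measure $\mu$ on the leaves, the \emph{$\mu$-distance} between two colorings is the probability that $k$ independent $\mu$-random leaves are distinct and form a set on which the colorings differ. The tree, its order and its labels are never edited.

\begin{thm}[Hereditary properties over frames are strongly testable]\label{thm:main}
Fix $k$, $d\ge1$, $L$ and $\Sigma$. For every hereditary property $\cP$ of colored frames and every $\epsilon>0$ there is $q$ such that the following holds. For every frame $T$ of depth $d$ and every probability measure $\mu$ on its leaves, there is a random set $S$ of at most $q$ leaves such that, for every coloring of $T$ that is $\epsilon$-far from $\cP$ in $\mu$-distance, the colored subframe on $S$ violates $\cP$ with probability at least $2/3$.
\end{thm}

The graph case of Theorem~\ref{thm:abf} is the case $k=2$, $d=|L|=1$ with $\mu$ uniform. Depth one also covers $n_1\times\dots\times n_k$ arrays of every dimension and shape: give the $n_i$ indices of the $i$th axis the label $i$ and the weight $1/(kn_i)$ each.

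A class of posets has \emph{bounded depth} if there are $d$ and $L$ such that every member can be placed on the leaves of a frame of depth $d$ as follows. When $x$ is to the left of $y$, the relation between $x$ and $y$ is a function of their labels and of the depth of their lowest common ancestor. There are finitely many such functions, and the function can be recorded in every label. It therefore does not matter whether it may depend on the poset. This notion is an ordered analogue of bounded shrub-depth \cite{shrub}. Examples are weak orders, disjoint unions of chains, and forests of bounded height. Theorem~\ref{thm:main} applies to every class of bounded depth.

Next we identify three obstructions. Each is the class generated from the one-point poset by two operations.
\begin{center}
\begin{tabular}{lll}
class & joining two posets & adding a \emph{guard}\\ \hline
forests & disjoint union & a new element below all others\\
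dual forests & disjoint union & a new element above all others\\
laminar orders & one entirely below the other & a new isolated element
\end{tabular}
\end{center}

\begin{thm}[Three obstructions]\label{thm:lower}
Let $k=2$ and $|\Sigma|=3$. For each of the three classes there is a property, defined by forbidding colored posets on six vertices, such that for infinitely many $n$, every tester over that class with $\epsilon=1/320$ makes at least $(1-o(1))\log_2\log_2 n$ queries on some $n$-element poset. This holds for adaptive testers with two-sided error.
\end{thm}

A forest order is the intersection of two total orders. Hence Theorem~\ref{thm:abf} is also false for graphs with two vertex orders.

A \emph{module} of a poset is a set whose elements all have the same relation to each element outside it. A poset with at least three elements is \emph{prime} if its only nonempty modules are the singletons and the whole set. The series-parallel posets are those with no prime subposet.

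\begin{thm}[Characterization]\label{thm:char}
Let $\cK$ be a hereditary class of series-parallel posets or, more generally, a hereditary class of posets whose prime members have bounded depth. The following are equivalent.
\begin{enumerate}
\item[(a)] For all $k$ and $\Sigma$, every hereditary property is strongly testable over $\cK$.
\item[(b)] For $k=2$ and $|\Sigma|=3$, every property defined by finitely many forbidden colored posets has a constant-query tester over $\cK$, possibly with two-sided error.
\item[(c)] $\cK$ omits some forest, some dual forest and some laminar order.
\item[(d)] $\cK$ has bounded depth.
\end{enumerate}
\end{thm}

In particular, a hereditary class of forests satisfies (a) exactly when it is not the class of all forests.

\subsection{Discussion and open questions}

\subsubsection*{Arbitrary classes of posets}
Our proofs of (d)$\Rightarrow$(a)$\Rightarrow$(b)$\Rightarrow$(c) work for every hereditary class. We do not know whether (a) implies (d) with no assumption on the prime members.

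One further necessary condition for (a) is that $\cK$ contain no infinite family of posets none of which embeds in another. Given such a family, forbid those colorings of its members in which fewer than half of the pairs are red. A one-sided tester with few queries must then accept the all-blue coloring of a large member.

\subsubsection*{Dependence between the parameters}
The proof of Theorem~\ref{thm:main} uses compactness and gives no explicit bound on $q$. It would be interesting to find how $q$ grows with $d$ for finitely defined graph properties, and to determine the worst-case query complexity over all forests as a function of $n$.

\section{Paper outline}

Suppose that small samples of a colored frame rarely violate $\cP$. We want to recolor the frame so that it satisfies $\cP$. The difficulty is that all of the frame must be colored, including parts that have negligible weight and arbitrary shape.

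Section~\ref{sec:scheme} finds a \emph{regularity scheme} for the weighted frame, without looking at the colors. The children of a typical node split into boundedly many consecutive groups. A group is a single child, a \emph{gap} whose colors we give up, or a \emph{stream} of many light children. Every shape that occurs in a stream also occurs in each of many short stretches of it. This provides a bounded number of real coordinates for most leaves.

In these coordinates the coloring becomes a totally ordered hypergraph of uniformity $kd$. Section~\ref{sec:aid} proves a resampling lemma for such hypergraphs. In Section~\ref{sec:bounded} we use it to embed one member of a sequence of supposed counterexamples into a much later member. The embedding preserves most colors and its image is a sample that satisfies $\cP$, which is a contradiction.

Section~\ref{sec:unbounded} proves Theorems~\ref{thm:lower} and~\ref{thm:char}. In the lower bound all violations lie at matching levels of two deep trees, and the matching of levels is hidden from the tester.

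\section{Preliminaries and definitions}

\subsubsection*{Words and ages}
We view a frame of depth $0$ as a label, and a frame of depth $i\ge1$ as a nonempty word whose letters are frames of depth $i-1$. A label embeds only in itself. A word \emph{embeds} in another if there is an increasing injection of its positions under which each letter embeds in its image. Thus one frame embeds in another exactly when it is isomorphic to a subframe of it.

Higman's lemma \cite{Hig} states that the finite words over a well-quasi-ordered alphabet are well-quasi-ordered by embedding. By induction, this applies to words of frames of any fixed depth. It also applies when each letter carries a \emph{tag} from a finite set, which embeddings must preserve. A \emph{lower set} is a set of words closed downwards under embedding. We use two standard consequences.
\begin{enumerate}
\item[(H1)] Every decreasing sequence of lower sets is eventually constant.
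\item[(H2)] Every lower set is defined by finitely many excluded words. In particular, there are countably many lower sets.
\end{enumerate}

Let $\age(w)$ be the set of words that embed in $w$. Ages are points of a compact metrizable space, namely the space of all sets of words with the product topology. A word is \emph{$N$-rich} for a lower set $\cA$ if every member of $\cA$ with at most $N$ leaves embeds in it.

\begin{observation}\label{obs:age}
Suppose that $\age(w_n)\to\cA$. Then $\cA$ is a lower set, and for every $N$ and all large $n$, the word $w_n$ belongs to $\cA$ and is $N$-rich for $\cA$.
\end{observation}
\begin{proof}
Being a lower set is a closed condition. Eventually none of the finitely many words in (H2) embeds in $w_n$, while all of the finitely many members of $\cA$ with at most $N$ leaves do.
\end{proof}

\subsubsection*{Staggered pieces}
Given an interval and an integer $p$, cut the interval into $2p$ equal pieces and choose $o\in[p]$ uniformly. We call piece number $o+i$ the $i$th \emph{staggered piece}, for $i\in[p]$. These pieces appear in increasing order, and each is uniformly distributed over half of all the pieces.

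\subsubsection*{Ultraproducts}
Let $\cU$ be a nonprincipal ultrafilter. Let $\Omega_j$ be the ultrapower of $[0,1)^j$, with the Loeb measure arising from Lebesgue measure. We use the following standard facts; see \cite{Kei,ES}.
\begin{itemize}
\item An ultraproduct of Borel sets is measurable, and its measure is the ultralimit of their measures. Every measurable set differs from such a set by a null set.
\item Fubini's theorem holds. Almost every section of a bounded measurable function on $\Omega_{i+j}$ is measurable, and its integral equals the iterated integral over $\Omega_i$ and $\Omega_j$.
\end{itemize}
For $x\in\Omega_1$ put $\pos(x)=\lim_\cU x_n$. This is uniformly distributed on $[0,1]$.

\section{A technical aid: resampling ordered hypergraphs}\label{sec:aid}

Let $f_n$ be a sequence of Borel colorings of the $r$-subsets of $[0,1)$ by a finite set $\Gamma$. A coloring $g$ of the $r$-subsets of an ordered $p$-set is \emph{positive} if
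\[
\lim_{\cU}\Pr[\,f_n\text{ induces }g\text{ on a uniformly random $p$-subset of }[0,1)\,]>0 .
\]
The next lemma is a form of Towsner's removal lemma \cite{Tow}. We include a proof because we need patterns of all sizes for a single value of $n$. The proof uses known ideas: the Aldous--Hoover representation \cite{Ald}, built in an ultraproduct as by Elek and Szegedy \cite{ES}, and repair by sampling from a limit, as by Lov\'asz and Szegedy \cite{LS}.

\begin{lemma}\label{lem:resample}
Let $\eta>0$. For $\cU$-almost every $n$ there is a Borel function $\beta_n\ge0$ on the $r$-subsets of $[0,1)$, of mean at most $\eta$, with the following property. For every finite $X\subset[0,1)$ there is a random coloring $g$ of $\binom Xr$ that is almost surely positive and satisfies $\Pr[g(S)\ne f_n(S)]\le\beta_n(S)$ for every $S\in\binom Xr$.
\end{lemma}

\begin{proof}
\emph{Step 1: kernels.}
Regard $f_n$ as a symmetric function on $[0,1)^r$, and $\Gamma$ as a subset of $[0,1]$. Let $Z_r:\Omega_r\to\Gamma$ be the ultralimit of the $f_n$.

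Suppose that $Z_j:\Omega_j\to[0,1]$ is defined, where $j\ge2$. Let $\cB_j$ be the $\sigma$-algebra generated by the measurable sets that depend on only $j-1$ coordinates. The conditional distribution function of $Z_j$ given $\cB_j$ is determined by its values at rationals, and hence by countably many generating sets. Encode the corresponding subsets of $\Omega_{j-1}$ in one function $Z_{j-1}:\Omega_{j-1}\to[0,1]$. The conditional law of $Z_j$ given $\cB_j$ is then a Borel kernel $K_j$, evaluated at the values of $Z_{j-1}$ on the $j$ subtuples of length $j-1$. Finally, let $\cB_1$ be generated by $\pos$, and let $K_1$ be the conditional law of $Z_1$ given $\pos$.

For $x\in\Omega_p$ and $S\subseteq[p]$ with $1\le|S|\le r$, put $Z_S=Z_{|S|}(x_S)$, listing the coordinates in order of their indices. Condition on all the $\pos(x_i)$ and on all $Z_{S'}$ with $S'\ne S$ and $|S'|\le|S|$. We claim that the law of $Z_S$ is still given by $K_{|S|}$. Indeed, once the coordinates outside $S$ are fixed, each conditioning variable is $\cB_{|S|}$-measurable. By Fubini's theorem, for bounded Borel $\phi$ the function $\phi(Z_S)-\int\phi\,dK_{|S|}$ is therefore orthogonal to every bounded function of these variables.

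\emph{Step 2: independent variables.}
By Step 1, the joint law of the positions and the $Z_S$ can be generated from independent uniform variables $t_i$ and $\xi_S$. The $t_i$ serve as positions, and $Z_S$ is the quantile function of its kernel evaluated at $\xi_S$. For $|S|=r$ this gives the color
\begin{equation}\label{eq:F}
F\big((t_i)_{i\in S},(\xi_{S'})_{\emptyset\ne S'\subseteq S}\big),
\end{equation}
where $F$ is a fixed Borel function. Hence for almost every $(t,\xi)$ with $t_1<\dots<t_p$, the coloring \eqref{eq:F} is positive.

Conversely, take $p=r$, adjoin independent uniform variables $U_S$ to $\Omega_r$, and put
\[
\xi_S=K_{|S|}\big([0,Z_S)\big)+U_S\,K_{|S|}\big(\{Z_S\}\big),
\]
with the kernel evaluated as in Step 1. This is the randomized probability integral transform. Exposing the sets in order of size shows that the $\pos(x_i)$ and the $\xi_S$ are independent and uniform, and that $Z_r=F(\pos,\xi)$ almost surely. Moreover $\xi_S=\Xi_{|S|}(x_S,U_S)$ for measurable functions $\Xi_1,\dots,\Xi_r$.

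\emph{Step 3: rounding.}
Let $\theta>0$ be small. Write $\langle y\rangle$ for the first $m$ binary digits of $y$. Choose $m$ so large that $r^22^{-m}\le\theta$ and that some function $F_m$ of the first $m$ digits of the arguments satisfies $\Pr[F\ne F_m]\le\theta$. For a vector $D$ of such digits, let $\err(D)$ be the conditional probability that $F\ne F_m$ given $D$.

Approximate each $\langle\Xi_j\rangle$ by a function that is constant on finitely many rectangles. We may take each rectangle to be an ultraproduct of Borel sets times an interval. This gives Borel functions $h_{j,n}$ such that the ultralimit of
\[
D_n(x,U)=\big((\langle x_i\rangle)_i,\ (h_{|S|,n}(x_S,U_S))_S\big)
\]
equals the digit vector of $(\pos,\xi)$ with probability at least $1-\theta$. So for $\cU$-almost every $n$ and uniform $x\in[0,1)^r$,
\[
\Pr[f_n(x)\ne F_m(D_n)]\le3\theta,\qquad \E[\err(D_n)]\le3\theta .
\]
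For $x_1<\dots<x_r$ put $\beta_n(x)=1$ if two of the $\langle x_i\rangle$ coincide, and otherwise put
\[
\beta_n(x)=\Pr_U[f_n(x)\ne F_m(D_n)]+2^r\,\E_U[\err(D_n)] .
\]
The mean of $\beta_n$ is at most $\theta+3\,r!\,(1+2^r)\theta$, which is at most $\eta$ for small $\theta$.

\emph{Step 4: resampling.}
Let $X=\{x_1<\dots<x_p\}$, and draw independent uniform $U_S$. Independently for each $S$, choose $\xi'_S$ uniformly among the numbers with digits $h_{|S|,n}(x_S,U_S)$. Independently for each dyadic interval of length $2^{-m}$, replace the points of $X$ in it, in order, by uniform points $t'_i$ of its staggered pieces.

The $t'_i$ increase, and the law of $(t',\xi')$ is absolutely continuous. Thus \eqref{eq:F} defines an almost surely positive coloring $g$. Suppose that the points of an $r$-set $S$ lie in distinct dyadic intervals. Given $U$, the arguments of $F$ at $S$ have the digit vector $D_n$ of $S$, and their density is at most $2^r$ times the uniform density on that box. Hence $\Pr[g(S)\ne F_m(D_n)\mid U]\le2^r\err(D_n)$, and the lemma follows.
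\end{proof}

\section{A regularity scheme for frames}\label{sec:scheme}

A \emph{weighted frame} has positive weights on its leaves, summing to one. The weight of a letter is the total weight of its leaves. After rescaling, each letter is itself a weighted frame. A \emph{factor} of a word is a block of consecutive letters, possibly empty.

\begin{definition}[Schemes and parses]
A \emph{scheme} of depth $0$ is a label. It \emph{parses} the frame with that label, whose leaf is then \emph{active}. A scheme of depth $i\ge1$ is a finite sequence of items of the three kinds below. A \emph{parse} of a frame by this scheme cuts the frame into consecutive factors, one for each item.
\begin{itemize}
\item A \emph{gap} is specified by a lower set $\cA$. Its factor belongs to $\cA$.
\item A \emph{single} is specified by a scheme $\tau$ of depth $i-1$. Its factor is one letter, which is \emph{active} and comes with a parse by $\tau$.
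\item A \emph{stream} is specified by a lower set $\cA$ and a finite set $\Theta$ of schemes of depth $i-1$. Its factor belongs to $\cA$. Some of its letters are declared \emph{active}, and each of these comes with a parse by a member of $\Theta$, called its \emph{sort}.
\end{itemize}
The active leaves of the parse are the active leaves of its active letters.
\end{definition}

By (H2) there are countably many schemes.

\begin{definition}[Good parses]
Every parse of depth $0$ is \emph{$N$-good}. A parse of a weighted frame of positive depth is \emph{$N$-good} if the following hold.
\begin{itemize}
\item The parses of all active letters are $N$-good.
\item The factor of each gap is $N$-rich for its lower set.
\item The factor of each stream $(\cA,\Theta)$ comes with $M\ge N$ disjoint factors, called \emph{cells}, which together contain all its active letters. Each cell is $N$-rich for $\cA$, has weight at most $1/M$, and contains an active letter of every sort in $\Theta$.
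\end{itemize}
\end{definition}

The next lemma is stated for random frames so that the induction goes through.

\begin{lemma}\label{lem:scheme}
Let $\epsilon>0$, and let $T_n$ be a sequence of random weighted frames of depth $i$, each taking finitely many values. After passing to a subsequence, there are a finite set of schemes and integers $N_n\to\infty$ with the following property. One can give some of the values of $T_n$ an $N_n$-good parse by one of these schemes, so that the expected weight of the active leaves is at least $1-\epsilon$. Here an unparsed frame has no active leaves.
\end{lemma}

\begin{proof}
For $i=0$ take all labels. Let $i\ge1$. Choose a letter of $T_n$ at random according to weight, and apply the induction hypothesis to it with $\epsilon/4$. Tag each letter by the scheme that parses it, or by a blank if it is unparsed. Ages in this proof are ages of tagged words. When a lower set is used in a scheme, we erase the tags.

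\emph{Profiles.}
Lay out the letters of $T_n$ as consecutive half-open subintervals of $[0,1)$, with lengths equal to their weights. For a dyadic rational $a\in(0,1)$, the \emph{pivot} at $a$ is the letter whose interval contains $a$. The \emph{run} of a dyadic interval $J=[a,b]$ is the factor strictly between the pivots at $a$ and $b$. It is empty if these coincide. If $a=0$ it starts at the beginning of the word, and if $b=1$ it continues to the end. The run of $J$ has weight at most $|J|$, and it contains the run of every dyadic subinterval of $J$.

The \emph{profile} of $T_n$ records the ages of all runs and pivots, the endpoints of the interval of each pivot, and which pivots coincide. It is a random point of a compact metrizable space. Pass to a subsequence along which it converges in law. By Skorokhod's representation theorem, we may couple the $T_n$ so that their profiles converge almost surely.

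Fix an outcome for which they converge. Let $\cA(J)$ be the limiting age of the run of $J$, and let $I(a)$ be the limiting closed interval of the pivot at $a$. Tags of pivots and coincidences between pivots are eventually constant.

\emph{Choosing a scale.}
Discard the countably many $t\in(0,1)$ that are dyadic or are endpoints of some $I(a)$. Let $J_m(t)$ be the dyadic interval of length $2^{-m}$ containing $t$. Call $t$ \emph{$m$-pinned} if $t\in I(a)$ for some multiple $a$ of $2^{-m}$. Call $t$ \emph{$m$-stable} if it lies in no $I(a)$ and
\[
\cA(J_{m'}(t))=\cA(J_m(t))\quad\text{for all }m'\ge m .
\]
By (H1), every $t$ is $m$-pinned or $m$-stable for all large $m$. Fix $m$ such that the remaining points have measure less than $\epsilon/4$.

\emph{The scheme.}
The pivots at multiples of $2^{-m}$ and the runs between them partition the word. List them in order, listing coinciding pivots once, and turn them into items as follows.
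\begin{itemize}
\item A pivot eventually tagged by a scheme $\tau$ gives the single $\tau$. Any other pivot gives a gap, specified by its limiting age.
\item If the $m$-stable points of $J$ have positive measure, the run of $J$ gives a stream. Its lower set is $\cA(J)$, and its sorts are the schemes occurring as tags in $\cA(J)$. Any other run gives the gap $\cA(J)$.
\end{itemize}
Call the resulting scheme $\sigma$.

Given $N$, choose $m'>m$ so large that, for each stream, at least $N$ dyadic subintervals of $J$ of length $2^{-m'}$ contain an $m$-stable point. Take their runs as the cells, and declare the letters with nonblank tags in these cells active. A stream has $M\le2^{m'}$ cells, so each has weight at most $1/M$. Each cell has limiting age $\cA(J)$. By Observation~\ref{obs:age}, for all large $n$ we obtain an $N$-good parse by $\sigma$.

For almost every $t$ that is $m$-pinned or $m$-stable, the letter at $t$ is eventually one of the listed pivots or a letter of a cell. By bounded convergence, for all large $n$ the inactive letters with nonblank tags have total weight at most $\epsilon/4$.

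\emph{Finitely many schemes.}
We have shown that almost surely there is a scheme $\sigma$ that gives such a parse for every $N$ and all large $n$. There are countably many schemes, so some finite set of them contains such a $\sigma$ with probability greater than $1-\epsilon/4$. Let $N_n$ grow slowly enough, and discard finitely many $n$. Then $T_n$ has such an $N_n$-good parse with probability at least $1-\epsilon/4$. Including the loss in the induction hypothesis, the expected inactive weight is at most $3\epsilon/4$.
\end{proof}

\section{The case of bounded depth}\label{sec:bounded}

In this section we prove Theorem~\ref{thm:main}. Averaging $\mu$ with the uniform measure shrinks distances by a factor of at most $2^k$, so we may assume that all weights are positive. It also suffices to achieve rejection probability $1/q$. The union of $2q$ independent samples then has rejection probability at least $2/3$, because $\cP$ is hereditary.

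Suppose that the theorem fails for $\cP$ and some $\epsilon<1$. Then for every $n$ there is a weighted frame $(T_n,\mu_n)$ of depth $d$ with the following property.
\begin{itemize}
\item[($*$)] For every random set of at most $n$ leaves, there is an $\epsilon$-far coloring for which this set violates $\cP$ with probability less than $1/n$.
\end{itemize}
Apply Lemma~\ref{lem:scheme}. Restricting $n$ to an infinite set, we obtain one scheme $\sigma$ and $N_n$-good parses of the $T_n$ by $\sigma$, with inactive weight at most $\epsilon/(4k)$. We may assume that $N_n\le n$. Let $\cU$ be a nonprincipal ultrafilter on this set of indices.

\subsection{Coordinates}

A \emph{stream node} is an active letter of a stream, at any level of a parse. A \emph{slot} is a route down the scheme $\sigma$: at each level it chooses either a single, or a stream together with one of its sorts. Every active leaf has a slot. Let $s_0$ be the number of slots.

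Consider a stream with $M$ cells in the parse of $T_n$. Cut $[0,1)$ into $M$ equal intervals, one for each cell in order. If a cell has $p$ active letters, cut its interval into $2p$ equal pieces. Separately for each sort, divide each piece among the cell's active letters of that sort, in proportion to their weights. Let $B(u)$ be the set given to the letter $u$. For each sort, the sets $B(u)$ partition $[0,1)$. Since a cell has relative weight at most $1/M$,
\begin{equation}\label{eq:B}
|B(u)|\ge\mu_n(u)/\mu_n(\text{parent of }u).
\end{equation}

Suppose that a slot $s$ passes through $j$ streams. Define $\leaf_n(s;t_1,\dots,t_j)$ by following $s$ and, at the $i$th stream, choosing the letter $u$ of the prescribed sort with $t_i\in B(u)$. If an active leaf $x$ has the stream nodes $u_1,\dots,u_j$ on its path, then it is selected exactly on the box $B(x)=B(u_1)\times\dots\times B(u_j)$. Distinct leaves of one slot have disjoint boxes, and \eqref{eq:B} gives $|B(x)|\ge\mu_n(x)$.

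\begin{lemma}\label{lem:embed}
Let $T$ be a frame with at most $N_n$ leaves, parsed by $\sigma$. Suppose that its stream nodes $u$ are assigned points $t_u$, increasing along each stream, such that these points together with $0$ and $1$ are pairwise more than $2/N_n$ apart. Then $T$ has an embedding in $T_n$ that sends each active leaf, with slot $s$ and stream nodes $u_1,\dots,u_j$, to $\leaf_n(s;t_{u_1},\dots,t_{u_j})$.
\end{lemma}
\begin{proof}
Work down the two parses, item by item. The factor of a gap embeds by richness. The letter of a single is embedded recursively. In a stream, send each active letter $u$ to the letter of the same sort whose set contains $t_u$, and embed it there recursively.

By the separation assumption, a whole cell lies strictly between the images of any two consecutive active letters. There is also a whole cell before the first image and one after the last. Each maximal block of inactive letters belongs to the lower set of the stream, so it embeds in the corresponding cell.
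\end{proof}

\subsection{The sample}

A \emph{configuration} consists of a frame $T$ parsed by $\sigma$, an integer $p$, and an injection from the stream nodes of $T$ to $[p]$ that increases along each stream. Enumerate the configurations as $c_1,c_2,\dots$.

We define a random set of leaves of $T_n$. Choose $c_j$ with probability $2^{-j}$. Draw $p$ uniform points of $[0,1)$, sort them, and assign them to the stream nodes through the injection. If Lemma~\ref{lem:embed} applies, output the image of the first embedding, in some fixed order, that satisfies its conclusion. Otherwise output the empty set.

The output has at most $n$ leaves. Let $\chi_n$ be the $\epsilon$-far coloring that ($*$) provides for it. Then for every fixed $j$,
\begin{equation}\label{eq:pass}
\Pr[\text{the output violates $\cP$ under }\chi_n\mid c_j]\le2^j/n\longrightarrow0 .
\end{equation}

Put $r=kd$. For $t_1<\dots<t_r$, let $f_n(\{t_1,\dots,t_r\})$ be the following table. It has an entry for every choice of $k$ slots and of a sequence of indices from $[r]$, of the appropriate length, for each of them. The entry is the $\chi_n$-color of the $k$ leaves selected by $\leaf_n$ from these slots and points. If these leaves are not distinct, the entry is a special symbol. The tables range over a finite set independent of $n$.

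Apply Lemma~\ref{lem:resample} with $\eta=\epsilon/(4\cdot2^rs_0^k)$. Fix an $n$ for which its conclusion holds and $k^2d/N_n\le\epsilon/4$.

\subsection{Proof of Theorem \ref{thm:main}}

Independently for each cell of $T_n$, choose staggered pieces of its interval. Give the $i$th active letter $u$ of the cell a uniform point $t_u$ in the intersection of $B(u)$ with the $i$th staggered piece. The points increase along each stream, and $t_u$ has density at most $2/|B(u)|$ on $B(u)$. Add $r$ independent uniform spare points. Let $X$ be the set of all these points, which are almost surely distinct.

Call a $k$-tuple of leaves \emph{regular} if all its leaves are active and no cell contains two of them. The path of a leaf passes through at most $d$ cells, each of weight at most $1/N_n$. So the tuples that are not regular have $\mu_n^k$-measure at most $\epsilon/4+k^2d/N_n\le\epsilon/2$.

For a regular tuple $e=(x_1,\dots,x_k)$, list the points of the stream nodes of $x_1,\dots,x_k$, and pad the list to length $r$ with the first few spare points. Let $S(e)$ be the resulting set. Its points come from different cells or are spare, so they are independent. The list therefore has density at most $2^r/\prod_i|B(x_i)|$, and it is supported on $\prod_iB(x_i)$ times a unit cube. For a fixed tuple of slots these supports are disjoint. Since $|B(x_i)|\ge\mu_n(x_i)$,
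\[
\E\sum_{e\text{ regular}}\mu_n^k(e)\,\beta_n(S(e))\le2^rs_0^k\eta=\epsilon/4 .
\]
Fix $X$ for which the sum is at most $\epsilon/4$. By Lemma~\ref{lem:resample}, we can then fix a positive coloring $g$ of $\binom Xr$ such that the regular tuples with $g(S(e))\ne f_n(S(e))$ have measure at most $\epsilon/4$.

The parsed frame $T_n$, the number $|X|$ and the ranks of the $t_u$ in $X$ form a configuration. Run the sample in $T_{n'}$ with this configuration. Since $g$ is positive, there are $\alpha>0$ and arbitrarily large $n'$ for which $f_{n'}$ induces $g$ on the random points with probability at least $\alpha$. As $n'\to\infty$, Lemma~\ref{lem:embed} applies with probability tending to one. By \eqref{eq:pass}, the output satisfies $\cP$ with probability tending to one. Hence for some $n'$ all three events occur together.

Pull $\chi_{n'}$ back along the resulting embedding. This gives a coloring $\chi'$ of the whole frame $T_n$ that satisfies $\cP$. For a regular tuple $e$ of distinct leaves, $\chi_n(e)$ is an entry of the table $f_n(S(e))$, and $\chi'(e)$ is the same entry of $g(S(e))$. So the $\mu_n$-distance between $\chi_n$ and $\chi'$ is at most $3\epsilon/4$. This contradicts the choice of $\chi_n$. \qed

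\section{The case of unbounded depth}\label{sec:unbounded}

\subsection{Proof of Theorem \ref{thm:lower}}

Fix one of the three classes. Say that $x$ \emph{watches} $z$ if $x<z$ in the case of forests, if $x>z$ in the case of dual forests, and if $x$ and $z$ are incomparable in the case of laminar orders. The colors are $0,1,2$. The property forbids six distinct vertices $x,y,z,z',w,w'$ such that $x$ watches $z$ and $z'$, $y$ watches $w$ and $w'$, and
\[
\chi(xy)=2,\qquad\{\chi(yz),\chi(yz')\}=\{\chi(xw),\chi(xw')\}=\{0,1\}.
\]

\emph{The poset.}
Let $D$ be a large even integer. For $u\in\{0,1\}^D$, let $P_u$ be the join of $D$ single points, called \emph{terminals} with string $u$. For a string $u$ of length $i<D$, join $P_{u0}$ and $P_{u1}$, and then add $2^{D-i}$ guards one at a time. These guards have string $u$ and \emph{level} $i$, and the result is $P_u$. Let $P$ be the join of a left copy and a right copy of $P_\emptyset$.

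Then $n=|P|=4D2^D$. Each side has $n/4$ terminals, and $2^D$ guards on each level. A guard watches a terminal exactly when they are on the same side and the guard's string is a prefix of the terminal's string.

\emph{The colorings.}
For every level $i$, let $\lambda_i$ and $\rho_i$ be independent uniformly random functions from strings to $\{0,1\}$. Write $z|_\ell$ for the first $\ell$ bits of the string of $z$. This is empty if $\ell\le0$ and is the whole string if $\ell\ge D$. For integers $a,b$, define $\chi_{a,b}$ as follows.
\begin{itemize}
\item Two guards get the color $2$.
\item A left guard of level $i$ and a right terminal $w$ get the color $\lambda_i(w|_{i+a})$.
\item A right guard of level $j$ and a left terminal $z$ get the color $\rho_j(z|_{j+b})$.
\item All other pairs get the color $0$.
\end{itemize}

In a violation, $x$ and $y$ must be guards on opposite sides, and the other four vertices must be terminals. Say that $x$ is on the left at level $i$, and $y$ is on the right at level $j$. The terminals $w,w'$ share their first $j$ bits, so $i+a\ge j+1$. In the same way $j+b\ge i+1$. Hence $a+b\ge2$, and so $\chi_{a,1-a}$ always satisfies the property.

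\emph{Farness.}
Let $1\le a\le D/2$ and $b=2-a$. Choose $i$ uniformly from $\{0,\dots,D/2-1\}$ and put $j=i+a-1$. Choose a uniform left guard $x$ of level $i$ and a uniform right guard $y$ of level $j$. Choose a uniform terminal $z$ watched by $x$, and a uniform terminal $z'$ watched by $x$ that differs from $z$ in bit $i+1$. Choose $w,w'$ for $y$ in the same way.

Since $i+a=j+1$ and $j+b=i+1$, the four relevant colors are independent random bits. We thus get a violation with probability $1/4$. Different values of $i$ use different random functions. By Chebyshev's inequality, with probability at least $1-200/D$ the functions are such that the random six-tuple is a violation with probability at least $1/5$.

Each of the pairs $yz,yz',xw,xw'$ is uniformly distributed on a set of $(n/8)(n/4)=n^2/32$ pairs. Recoloring $t$ pairs therefore affects one of these four with probability at most $128t/n^2$. The pair $xy$ may also be recolored, and we deal with it next.

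The pair $xy$ is rare, so we do not rely on its color. Replace the condition $\chi(xy)=2$ in the definition of the property by the following condition, which needs no further vertices.
\begin{itemize}
\item[($\dagger$)] Neither of $z,z'$ watches the other, and neither of $w,w'$ watches the other.
\end{itemize}
From now on, \emph{the property} forbids six distinct vertices such that $x$ watches $z,z'$, $y$ watches $w,w'$, condition ($\dagger$) holds, and $\{\chi(yz),\chi(yz')\}=\{\chi(xw),\chi(xw')\}=\{0,1\}$.

We check that $\chi_{a,1-a}$ still satisfies it. Two distinct terminals never watch each other, and a terminal can watch only guards that watch it. Any two such guards have nested strings, so one of them watches the other. By ($\dagger$), $x$ and $y$ are therefore guards. Their pairs with $w,w'$ and $z,z'$ have colors in $\{0,1\}$, so these four vertices are terminals. A color $1$ occurs, so $x$ and $y$ are on opposite sides, and the argument above applies.

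The random six-tuple satisfies ($\dagger$), because $z,z',w,w'$ are terminals. Its violation now depends on the four pairs $yz,yz',xw,xw'$ only. Removing all violations thus requires $128t/n^2\ge1/5$, that is, $t\ge n^2/640$. So $\chi_{a,2-a}$ is $1/320$-far with probability at least $1-200/D$.

\emph{Indistinguishability.}
Choose $a$ uniformly from $[D/2]$. Consider a deterministic decision tree of depth $q$. We may assume that it queries only pairs of a guard and a terminal on opposite sides, so it has at most $2^q$ branches. The probability of following a branch is determined by which of its queries read the same random bit.

Replacing $b=1-a$ by $b=2-a$ changes this information only in one situation. Two queries on the branch must have right guards of the same level $j$, and terminals whose longest common prefix has length exactly $j+1-a$. Over all branches, this singles out at most $q^22^q$ values of $a$. The acceptance probabilities for $\chi_{a,1-a}$ and $\chi_{a,2-a}$ therefore differ by at most $2q^22^q/D$.

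By averaging, the same holds for a randomized tester. A correct tester must have a difference of at least $1/3-200/D$. Hence $q\ge(1-o(1))\log_2D=(1-o(1))\log_2\log_2n$. \qed

\subsection{Proof of Theorem \ref{thm:char}}

Clearly (a) implies (b), and Theorem~\ref{thm:lower} shows that (b) implies (c).

Suppose that (d) holds. Given $\cP$, consider the colored frames on which the fixed rule defines a colored poset belonging to $\cP$. This is a hereditary property. For the uniform measure, the $\mu$-distance is at least $k!/k^k$ times the fraction of recolored $k$-sets. So Theorem~\ref{thm:main} gives (a).

It remains to prove that (c) implies (d). The argument resembles the analysis of linear clique-width for cographs by Brignall, Korpelainen and Vatter \cite{BKV}. We use Gallai's decomposition theorem \cite{Gal}. It provides a tree of modules with the whole poset at the root and singletons at the leaves. The children of each internal node partition it, and the quotient poset on them is an antichain, a chain or a prime poset. A node and its child never both have antichain quotients, and never both have chain quotients. In a prime poset, each element is comparable to some other element and incomparable to some other element.

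We also use that bounded depth is preserved by taking subposets, and by substituting posets of bounded depth for the elements of a poset of bounded depth. For substitution, pad the inner frames to a common depth, attach them at the leaves of the outer frame, and combine the labels.

For each of the three classes, let $F_0$ be a point, and obtain $F_{t+1}$ by joining two copies of $F_t$ and adding a guard. Every member of the class embeds in some $F_t$. For a poset $P$, let $h_1(P),h_2(P),h_3(P)$ be the largest $t$ for which the respective $F_t$ embeds in $P$, and put $h=h_1+h_2+h_3$. By (c), $h$ is bounded on $\cK$. We show by induction on $H$ that the posets $P\in\cK$ with $h(P)\le H$ have bounded depth.

Call a node $M$ of the decomposition of $P$ \emph{large} if $|M|>1$ and $h(M)=h(P)$. Then $h_i(M)=h_i(P)$ for all $i$. The nodes that are not large have bounded depth, since they are singletons or satisfy the induction hypothesis.

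Let $M$ be a node at distance at least two from the root. Looking at its parent and grandparent, we find an element outside $M$ that is comparable to all of $M$, and an element outside $M$ that is incomparable to all of $M$. Suppose that $M$ has two large children. If they are incomparable, then together with the first element they contain the forest $F_{h_1(P)+1}$ or the dual forest $F_{h_2(P)+1}$. If they are comparable, then together with the second element they contain the laminar order $F_{h_3(P)+1}$. Both cases are impossible.

Hence the large nodes below a large node $M_1$ at distance two from the root form a path $M_1\supset\dots\supset M_t$. Put $M_{t+1}=\emptyset$. Each layer $M_i\setminus M_{i+1}$ arises by substituting nodes that are not large into a subposet of a chain, of an antichain, or of a prime member of $\cK$. So the layers have bounded depth.

Use the frames of the layers, in order, as the letters of a new frame. Add to the label of each element of the $i$th layer its relation to the module $M_{i+1}$. This represents $M_1$ with bounded depth. Two more substitutions represent $P$. \qed

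\end{document}
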